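\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal{U}_0}

\title[A short proof of robust strong pluripotency]{A short proof of robust strong pluripotency\\ for wild horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiriki, Li, Nakano, Soma and Vargas proved that, for $2\le r<\infty$, there is a $C^r$-open set of surface diffeomorphisms which are strongly pluripotent for the whole of a wild Smale horseshoe. That is, after an arbitrarily small perturbation, any prescribed orbit of the horseshoe is followed in time average by a set of positive Lebesgue measure. We give a short self-contained proof, which also covers $r=\infty$. It constructs a single orbit and shows, from the derivative along it, that this orbit attracts an open set. No invariant foliations, curves of tangencies or curvature estimates are needed.
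\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian surface without boundary, and let $\Diff^r(M)$ be the space of its $C^r$ diffeomorphisms. The statistics of the orbit of a point $p$ under $f\in\Diff^r(M)$ are recorded by the empirical measures
\[
\delta^n_{p,f}=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(p)}.
\]
For a $C^2$ Axiom A diffeomorphism they converge for Lebesgue almost every $p$. When they do not converge, $p$ is said to have \emph{historic behavior} \cite{R01}. Takens \cite{T08} asked whether such points can have positive Lebesgue measure for a persistent class of systems.

Colli and Vargas \cite{CV01} had found wandering domains with this behavior by perturbing a thick affine horseshoe with a homoclinic tangency. Kiriki and Soma \cite{KS17} obtained such domains densely in Newhouse domains for finite $r\ge2$. Berger and Biebler \cite{BB23} treated the smooth and analytic cases. Kiriki, Nakano and Soma \cite{KNS} then introduced strong pluripotency, which asks that a set of positive measure can be made to follow any given orbit of a hyperbolic set. That this can hold robustly for a whole horseshoe is the main theorem of Kiriki, Li, Nakano, Soma and Vargas \cite{KLNSV25}. For more recent results on blender-horseshoes, see \cite{KLNS26,ST26}.

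In this paper we give a simpler proof of that theorem. It has three steps. A small translation creates a sequence of homoclinic tangencies whose mutual distances decay at most exponentially. A second perturbation joins them into one orbit, which copies the given itinerary at almost all times. At each passage near a tangency, the direction that has just been expanded is sent to the direction about to be contracted. Hence the derivative along this orbit decays exponentially, and Taylor's formula gives the wandering domain.

\section{Basic concepts and main results}

\subsection{Wandering domains and pluripotency}
Throughout, $2\le r\le\infty$. A \emph{wild Smale horseshoe} is a hyperbolic set which is conjugate to the full two-sided shift on two symbols and has a homoclinic tangency. A non-empty connected open set $D$ is a \emph{contracting wandering domain} for $g$ if the sets $g^j(D)$, $j\ge0$, are pairwise disjoint and their diameters tend to zero.

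\begin{dfn}[\cite{KNS,KLNSV25}]
A diffeomorphism $f$ is \emph{strongly pluripotent} for a hyperbolic set $\Lambda_f$ if, for every $p\in\Lambda_f$, there are $g\in\Diff^r(M)$ arbitrarily $C^r$-close to $f$ and a set $D$ of positive Lebesgue measure such that
\begin{equation}\label{sp}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\sup_{\zeta\in D}\dist\bigl(g^j(\zeta),g^j(p_g)\bigr)=0,
\end{equation}
where $p_g$ is the continuation of $p$.
\end{dfn}

\subsection{Robust strong pluripotency}
For finite $r$, the following is \cite[Theorem A]{KLNSV25}.

\begin{mthm}\label{main}
There are $F_0\in\Diff^r(M)$ with a wild Smale horseshoe $\Lambda_{F_0}$ and a neighborhood $\U$ of $F_0$ in $\Diff^r(M)$ such that every $f\in\U$ is strongly pluripotent for the continuation $\Lambda_f$ of $\Lambda_{F_0}$. The set $D$ can be taken to be a contracting wandering domain.
\end{mthm}

As in \cite{KLNSV25}, this has consequences for Takens' problem.

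\begin{cor}\label{cor}
The diffeomorphisms with a contracting wandering domain all of whose points have historic behavior are dense in $\U$. So are those with a physical measure supported on the continuation of any given periodic orbit of $\Lambda_{F_0}$.
\end{cor}

\subsection{Earlier work and outline}
The plan of sliding to create infinitely many tangencies, and of joining them by orbit segments with free middle codes, is due to Colli and Vargas \cite{CV01}. It is also the plan of \cite{KS17,KLNSV25}. Our $F_0$ is a variant of their model with the same range of eigenvalues; see Remark~\ref{CV}. The simplification lies in how the plan is carried out.

Section~\ref{S3} defines $F_0$ and proves a standard distortion estimate. Section~\ref{S4} detects tangencies as the zeros of one function on a symbolic space. A halving argument for this function replaces the tangency curve, the continuity of thickness, and the Gap, Linking and Linear Growth Lemmas used in \cite{KLNSV25}. Section~\ref{S5} is the counterpart of their Critical Chain Lemma. Section~\ref{S6} replaces their Rectangle Lemma by a product of two matrices. Section~\ref{S7} concludes.

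Several ingredients are borrowed. The halving is the mechanism behind Hall's theorem \cite{Ha47} and Newhouse's Gap Lemma \cite{N79}, with relative sizes kept in a compact range as in \cite{MY01}. Tangencies are measured by a critical value in \cite{PY09,BB23}. Section~\ref{S6} is an instance of Lyapunov's stability by the first approximation, and derivatives along Colli--Vargas orbits were studied in \cite{KLNS22}. A different way of avoiding curvature, by a further $C^1$ perturbation, appears in \cite{ST26}. The only results we assume are the disc theorem and the elementary properties of a horseshoe recalled in Section~\ref{S3}.

\section{Robust wild horseshoes}\label{S3}

\subsection{The model $F_0$}
We identify $\mathbb R^2$ with a chart of $M$ and give it the maximum norm, which is equivalent to the Riemannian distance on compact sets. Fix $\lambda,\mu$ with
\begin{equation}\label{par}
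0<\lambda<\mu<\tfrac12,\qquad \lambda\mu>(1-2\lambda)(1-2\mu),
\end{equation}
for example $\lambda=1/3$ and $\mu=2/5$. The eigenvalues of the horseshoe will be $\lambda$ and $\mu^{-1}$, so \eqref{par} says that it is dissipative and thick. Fix $R>1$ and $0<\delta<1-\mu-\mu R$, and put $I=[-R,R]$ and $Q=I^2$. For $i=\pm1$, the maps
\[
\xi_i(x)=i(1-\mu)+\mu x,\qquad \eta_i(y)=i(1-\lambda)+\lambda y
\]
send $I$ into $(-R,R)\setminus[-\delta,\delta]$. Let $S_i=\xi_i(I)\times I$ and $U=[-\delta,\delta]\times I$, and set
\[
F_0(x,y)=
\begin{cases}
(\xi_i^{-1}(x),\,\eta_i(y))&\text{near }S_i,\\
(y+x^2,\,-x)&\text{near }U.
\end{cases}
\]
These are orientation-preserving embeddings of three disjoint discs, with disjoint images. By the disc theorem \cite[Chapter 8]{Hi76}, such embeddings extend to a compactly supported smooth diffeomorphism of $\mathbb R^2$. We extend it to $M$ by the identity.

\subsection{The neighborhood $\U$}
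Let $f=(f_1,f_2)$ be $C^2$-close to $F_0$. We write $o(1)$ for a quantity that tends to zero as $f\to F_0$ in the $C^2$ topology, \emph{uniformly in all points, curves and words involved}. We take for $\U$ an open $C^2$-neighborhood of $F_0$ in $\Diff^r(M)$ on which the finitely many $o(1)$ terms of this section and the next are as small as required.

Let $S_{i,f}$ be the part of $Q\cap f^{-1}(Q)$ near $S_i$. We call $S_{\pm1,f}$ the \emph{strips}. The maximal invariant set $\Lambda_f$ in their union is hyperbolic and conjugate to the full shift, and it is the continuation of $\Lambda_{F_0}$; see \cite{PT93}. An orbit segment $z_0,\dots,z_n$ has \emph{itinerary} $i_0\dots i_{n-1}$ if $z_j\in S_{i_j,f}$ for $j<n$. Fix $\bar\lambda>\lambda$ and $\bar\sigma>\mu^{-1}$ with $\bar\lambda\bar\sigma<1$. We may assume that, on the strips,
\begin{equation}\label{rates}
\|Df\|\le\bar\sigma,\qquad |\partial_xf_2|+|\partial_yf_2|\le\bar\lambda .
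\end{equation}

A \emph{horizontal curve} is the graph $y=h(x)$ of a $C^1$ function $h:I\to I$ with $|h'|\le1$, and we identify it with $h$. \emph{Vertical curves} $x=v(y)$ are defined likewise. The graph transforms
\[
\Gamma_ih=f(h\cap S_{i,f}),\qquad \Gamma^*_iv=f^{-1}(v)\cap S_{i,f}
\]
preserve horizontal and vertical curves, respectively. For a word $u=u_1\dots u_n$ in the letters $\pm1$, put $\Gamma_u=\Gamma_{u_1}\circ\dots\circ\Gamma_{u_n}$, and similarly for $\Gamma_u^*$. For $a,b\in\Sigma=\{\pm1\}^{\mathbb N}$, the local unstable and stable manifolds
\[
h_a=\bigcap_{j\ge1}f^{j}(S_{a_j,f}),\qquad v_b=\bigcap_{j\ge1}f^{1-j}(S_{b_j,f})
\]
are horizontal and vertical curves. They satisfy $\Gamma_uh_a=h_{ua}$ and $\Gamma^*_wv_b=v_{wb}$. For $f=F_0$ they are the constant functions
\[
Y(a)=(1-\lambda)\sum_{j\ge1}a_j\lambda^{j-1},\qquad X(b)=(1-\mu)\sum_{j\ge1}b_j\mu^{j-1}.
\]
Each value of $h_{ia}$ is $\eta_i(y)+o(1)$ for some value $y$ of $h_a$, and $Y(ia)=\eta_i(Y(a))$. So $e=\sup_a\|h_a-Y(a)\|_{C^0}$ satisfies $e\le\lambda e+o(1)$. Thus $h_a=Y(a)+o(1)$, and in the same way $v_b=X(b)+o(1)$.

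\subsection{Bounded distortion}

\begin{lem}\label{dist}
For $f\in\U$ the following hold.
\begin{enumerate}
\item Two orbit segments with the same itinerary satisfy $\sum_j|z_j-z'_j|\le8R$.
\item For every horizontal curve $h$ and vertical curve $v$, the $C^1$ distances from $\Gamma_{a_1\dots a_n}h$ to $h_a$ and from $\Gamma^*_{b_1\dots b_n}v$ to $v_b$ are at most $2R\cdot2^{-n}$.
\item There are positive numbers $\ell_u,m_w$, equal to $1$ for the empty word, such that
\begin{align*}
h_{ua}&=\Gamma_u0+\ell_u\bigl(Y(a)+o(1)\bigr), & \ell_{ui}&=(\lambda+o(1))\ell_u,\\
v_{wb}&=\Gamma^*_w0+m_w\bigl(X(b)+o(1)\bigr), & m_{wi}&=(\mu+o(1))m_w .
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
We treat horizontal curves. For vertical ones, use $f^{-1}$ and exchange the coordinates, which exchanges $\lambda$ and $\mu$. For $z$ near $S_i$ and $|s|\le1$, let
\[
P(z,s)=\frac{\partial_xf_2+s\,\partial_yf_2}{\partial_xf_1+s\,\partial_yf_1},\qquad
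E(z,s)=\frac{\det Df}{\partial_xf_1+s\,\partial_yf_1}.
\]
These functions are $C^1$-close to $\lambda\mu s$ and to the constant $\lambda$, and $Df(z)$ sends the slope $s$ to the slope $P(z,s)$. A \emph{lifted segment} is an orbit segment having an itinerary, together with slopes $s_0\in[-1,1]$ and $s_{j+1}=P(z_j,s_j)$.

Take two lifted segments with the same itinerary of length $n$, and let $d_j=\max\{|z_j-z_j'|,|s_j-s_j'|\}\le2R$. Since $\lambda,\mu<1/2$, the functions $f_2$ and $P$ are $\frac12$-Lipschitz near $S_i$, and so is the first coordinate of $f^{-1}$ near $F_0(S_i)$. Hence, at time $j$, the $y$-coordinates and the slopes differ by at most $d_{j-1}/2$, and the $x$-coordinates by at most $d_{j+1}/2$. Therefore
\begin{equation}\label{max}
d_j\le\tfrac12\max\{d_{j-1},d_{j+1}\}\qquad(0<j<n).
\end{equation}
Iterating gives $d_j\le2R\cdot2^{-\min\{j,n-j\}}$. So $\sum_jd_j\le8R$, which proves (1).

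If $z_n$ and $z_n'$ have the same $x$-coordinate, then $d_n\le d_{n-1}/2$. By \eqref{max} and descending induction, $d_j\le d_{j-1}/2$ for all $j\geq1$, so $d_n\le2R\cdot2^{-n}$. Applying this to the points and tangent slopes of $\Gamma_{a_1\dots a_n}h$ and $h_a$ proves (2).

For (3), note that $\log E$ is $o(1)$-Lipschitz. Since $\sum_jd_j\le8R$, the product $\prod_{j<n}E(z_j,s_j)$ is the same, up to a factor $1+o(1)$, for all lifted segments with itinerary $u_n\dots u_1$. Let $\ell_u$ be one such product. Then $\ell_{ui}=(\lambda+o(1))\ell_u$. For a $C^1$ family $h^t$ of horizontal curves and $z=(x,h^t(x))\in S_{i,f}$, we have $(\Gamma_ih^t)(f_1(z))=f_2(z)$. Differentiating in $t$ gives
\[
(\partial_t\Gamma_ih^t)(f_1(z))=(\partial_yf_2-P\,\partial_yf_1)\,\partial_th^t(x)=E(z,s)\,\partial_th^t(x),
\]
where $s$ is the slope of $h^t$ at $z$. So each value of $\partial_t\Gamma_u(th_a)$ is $(1+o(1))\ell_u$ times a value of $h_a=Y(a)+o(1)$. Integrating over $0\le t\le1$ proves (3).
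\end{proof}

\section{Tangency Lemma}\label{S4}

For a horizontal curve $h$ and a vertical curve $v$, define
\[
\psi_{h,v}(x)=f_1(x,h(x))-v\bigl(f_2(x,h(x))\bigr),\qquad
\Phi(h,v)=\min_{|x|\le\delta}\psi_{h,v}(x),
\]
and write $\Phi(a,b)=\Phi(h_a,v_b)$. We have
\begin{equation}\label{psi}
\psi_{h_a,v_b}(x)=x^2+Y(a)-X(b)+o(1),
\end{equation}
so the minimum of this function is attained at an interior point. If $\Phi(a,b)=0$, the function and its derivative both vanish there. In other words, there is $q\in h_a\cap U$ such that $f(h_a)$ is tangent to $v_b$ at $f(q)$. We call $q$ a \emph{tangency point of type} $(a,b)$.

\begin{lem}[Tangency Lemma]\label{tan}
Every $f\in\U$ has a tangency point. Moreover, there is $\tilde f\in\U$, arbitrarily $C^r$-close to $f$ and equal to $f$ near the strips, which has tangency points $q_1,q_2,\dots$ such that, for some $0<c<1$,
\begin{equation}\label{sep}
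|q_j-q_k|\ge c^k\qquad(j>k).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: $\Phi$ is almost affine at every scale.}
For every vertical curve $v$, the function $f_1-v\circ f_2$ has $y$-derivative $1+o(1)$ on $U$. By Lemma~\ref{dist}(3), replacing $h=\Gamma_u0$ by $h_{ua}$ therefore adds $\ell_u(Y(a)+o(1))$ to $\psi_{h,v}$. Replacing $v=\Gamma_w^*0$ by $v_{wb}$ subtracts $m_w(X(b)+o(1))$. Taking minima, with $\gamma=\Phi(\Gamma_u0,\Gamma_w^*0)$, we get
\begin{equation}\label{aff}
\Phi(ua,wb)=\gamma+\ell_uY(a)-m_wX(b)+o(1)(\ell_u+m_w).
\end{equation}
The \emph{block} $B=[u,w]$ is the set $\{(ua,wb):a,b\in\Sigma\}$. Its \emph{depth} is the length of the longer of the two words. Its \emph{shadow} $J(B)$ is the smallest closed interval containing $\Phi(B)$. Since $X$ and $Y$ have extreme values $\pm1$, the shadow has length $|J(B)|=(2+o(1))(\ell_u+m_w)$.

\smallskip
\emph{Step 2: halving a block.}
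By \eqref{par}, we can fix $\kappa>1$ with $\kappa(1-2\lambda)<1$ and $\lambda\mu>\kappa^2(1-2\lambda)(1-2\mu)$. Call $[u,w]$ \emph{balanced} if
\[
m_w\ge\kappa(1-2\lambda)\ell_u\quad\text{and}\quad \ell_u\ge\kappa(1-2\mu)m_w .
\]
The block $\Sigma^2$ is balanced. In a balanced block, $\ell_u$ and $m_w$ are comparable, so a balanced block of depth $n$ has a shadow of length $O(2^{-n})$. We claim that, for some constant $c_0>0$, every balanced block $B$ is the disjoint union of two balanced blocks $B',B''$, its \emph{halves}, with
\begin{equation}\label{over}
|J(B')\cap J(B'')|\ge c_0|J(B)|.
\end{equation}

Indeed, the two blocks $[ui,w]$, $i=\pm1$, are balanced unless $(\lambda+o(1))\ell_u<\kappa(1-2\mu)m_w$. The two blocks $[u,wi]$ are balanced unless $(\mu+o(1))m_w<\kappa(1-2\lambda)\ell_u$. The product of these two inequalities contradicts the choice of $\kappa$, so one of the two pairs is balanced. Suppose it is the first; the other case is symmetric. On $\{a_1=i\}$, the function $Y$ has extreme values $i(1-2\lambda)$ and $i$. By \eqref{aff}, the shadow of $[ui,w]$ has endpoints
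\[
\gamma+i\bigl((1-2\lambda)\ell_u-m_w\bigr)\quad\text{and}\quad\gamma+i(\ell_u+m_w),
\]
up to errors $o(1)(\ell_u+m_w)$. Up to such errors, the two shadows overlap in an interval of length $2(m_w-(1-2\lambda)\ell_u)\ge2(1-\kappa^{-1})m_w$. Since $m_w$ is comparable to $\ell_u+m_w$, this proves \eqref{over}.

In particular $J(B)=J(B')\cup J(B'')$. So any $t\in J(B)$ lies in the shadows of an infinite sequence of successive halves. These blocks are compact and nested, and the lengths of their shadows tend to zero. Hence $\Phi=t$ at their common point, and
\begin{equation}\label{onto}
\Phi(B)=J(B)\quad\text{for every balanced block }B.
\end{equation}
By \eqref{psi}, $J(\Sigma^2)\supset[-1,1]$. Thus $\Phi$ has a zero, which is the first assertion.

\smallskip
\emph{Step 3: a value taken infinitely often.}
Let $0<\varepsilon<1$, $J_0=[-\varepsilon,\varepsilon]$ and $B_0=\Sigma^2$. Suppose that we have a balanced block $B_{k-1}$ and a closed interval $J_{k-1}\subset J(B_{k-1})$. Halve $B_{k-1}$ repeatedly, always keeping a half whose shadow contains the midpoint of $J_{k-1}$. Stop at the first block $B$ with $|J(B)|\le|J_{k-1}|/2$. Then $J(B)\subset J_{k-1}$, and $|J(B)|\ge c_0|J_{k-1}|/2$ by \eqref{over} applied to the preceding block. Let $B_k,B'_k$ be the halves of $B$, and put $J_k=J(B_k)\cap J(B'_k)$.

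The intervals $J_k$ are nested, and $|J_k|\ge(c_0^2/2)^k|J_0|$. Consequently $B_k$ and $B_k'$ have depth $O(k)$. Take $t\in\bigcap_kJ_k$. By \eqref{onto}, there are $(a^k,b^k)\in B'_k$ with $\Phi(a^k,b^k)=t$ for all $k\ge1$.

\smallskip
\emph{Step 4: the translation.}
Fix a smooth compactly supported vector field on $\mathbb R^2$ which equals $\partial/\partial x$ near $f(U)$ and vanishes near $f(S_{\pm1,f})$. Let $\tilde f$ be $f$ followed by its flow for time $-t$. As $\varepsilon\to0$, we have $\tilde f\to f$ in $\Diff^r(M)$. For small $\varepsilon$, the curves $h_a,v_b$ are unchanged and $\Phi$ becomes $\Phi-t$. So $\tilde f$ has a tangency point $q_k$ of each type $(a^k,b^k)$.

If $j>k$, then $(a^j,b^j)\in B_k$ while $(a^k,b^k)\in B'_k$. Hence $a^j$ and $a^k$, or $b^j$ and $b^k$, differ at some place $n=O(k)$. Accordingly, $\tilde f^{-n}$ or $\tilde f^{n}$ sends $q_j$ and $q_k$ into different strips. The strips are a positive distance apart and $\tilde f^{\pm1}$ are Lipschitz, so \eqref{sep} follows.
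\end{proof}

\section{Connecting Lemma}\label{S5}

Put $N_k=k^4$ and $n_k=N_{k+1}-N_k-1=4k^3+O(k^2)$. From now on, implied constants may depend on the diffeomorphisms but not on $k$.

\begin{lem}[Connecting Lemma]\label{con}
Suppose that $f\in\U$ has tangency points $q_k$ satisfying \eqref{sep}, and let $p\in\Lambda_f$. Then there are $g\in\U$, arbitrarily $C^r$-close to $f$ and equal to $f$ near the strips, and $z\in M$, such that the following hold for all large $k$.
\begin{enumerate}
\item The point $g^j(z)$ lies in a strip for $N_k\le j\le N_{k+1}-2$, and in $U$ for $j=N_{k+1}-1$.
\item The points $g^j(z)$ and $f^j(p)$ lie in the same strip for $N_k+k^2\le j\le N_{k+1}-2-(k+1)^2$.
\item There are vectors $e_k=(s_k,1)$ with $|s_k|\le1$ such that the derivative $A_k$ of $g^{n_k+1}$ at $z_k=g^{N_k}(z)$ satisfies
\[
\|A_k\|=O(\bar\sigma^{n_k}),\qquad |A_ke_k|=O(\bar\lambda^{n_k}),\qquad A_k(1,0)\in\mathbb Re_{k+1}.
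\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the orbit segments.}
Let $(a^k,b^k)$ be the type of $q_k$. For each $k$, define a word $\omega$ of length $n_k$ as follows. Its first $k^2$ letters are the first letters of $b^k$. Its last $(k+1)^2$ letters, read backwards, are the first letters of $a^{k+1}$. Each remaining letter $\omega_j$ is the index of the strip containing $f^{N_k+j-1}(p)$. Let $\bar\omega$ be the reversed word.

Let $H$ be the straight horizontal segment of $Q$ through $f(q_k)$, and let $V$ be the straight vertical segment through $q_{k+1}$. The curve $\Gamma_{\bar\omega}H$ meets $V$ at a point $z'_{k+1}\in U$. This point ends an $f$-orbit segment with itinerary $\omega$, which starts at a point $z_k\in H\cap\Gamma^*_\omega V$.

Let $e_k=(s_k,1)$ be tangent to $\Gamma^*_\omega V$ at $z_k$. Its first $n_k$ images are tangent to vertical curves, so \eqref{rates} gives
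\begin{equation}\label{seg}
\|Df^{n_k}(z_k)\|\le\bar\sigma^{n_k},\qquad |Df^{n_k}(z_k)e_k|\le\bar\lambda^{n_k}.
\end{equation}
The vector $e'_{k+1}=Df^{n_k}(z_k)(1,0)$ is tangent to $\Gamma_{\bar\omega}H$ at $z'_{k+1}$.

\smallskip
\emph{Step 2: joining the segments.}
We compare pairs consisting of a point and a tangent line, for $k\ge2$. By Lemma~\ref{dist}(2),
\begin{itemize}
\item $(z'_k,\mathbb Re'_k)$ is $O(2^{-k^2})$-close to $(q_k,T_{q_k}h_{a^k})$;
\item $(z_k,\mathbb Re_k)$ is $O(2^{-k^2})$-close to $(f(q_k),T_{f(q_k)}v_{b^k})$.
\end{itemize}
By tangency, $f$ maps the first of these two reference pairs to the second. Since $f^{-1}$ is $C^2$, the pair $(z'_k,\mathbb Re'_k)$ is $O(2^{-k^2})$-close to the preimage of $(z_k,\mathbb Re_k)$ under $f$. So there is a rigid motion $\Theta_k$ of $\mathbb R^2$, whose coefficients are $O(2^{-k^2})$-close to those of the identity, such that $f\circ\Theta_k$ maps $(z'_k,\mathbb Re'_k)$ to $(z_k,\mathbb Re_k)$.

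Let $\beta$ be a smooth function supported in $[-1,1]^2$ and equal to $1$ on $[-\frac12,\frac12]^2$. Put $\rho_k=c^k/3$ and
\[
\Psi(\zeta)=\zeta+\sum_{k\ge K}\beta\Bigl(\frac{\zeta-q_k}{\rho_k}\Bigr)\bigl(\Theta_k(\zeta)-\zeta\bigr),\qquad g=f\circ\Psi .
\]
For every finite $s$, the $k$th term has $C^s$ norm $O(c^{-sk}2^{-k^2})$, which is summable. Hence $\Psi$ is smooth and tends to the identity in the $C^\infty$ topology as $K\to\infty$. For large $K$, then, $g$ is a diffeomorphism as close to $f$ as we wish, and $g=f$ near the strips.

By \eqref{sep}, the terms have disjoint supports. For large $K$ and $k\ge K$ we also have $|z'_k-q_k|<\rho_k/2$, so $g=f\circ\Theta_k$ near $z_k'$. Thus $g(z'_k)=z_k$ and $Dg(z'_k)e'_k\in\mathbb Re_k$. It follows that $g^{n_k+1}(z_k)=z_{k+1}$ for $k\ge K$. Set $z=g^{-N_K}(z_K)$. Then (1) and (2) hold by the choice of the words $\omega$, and (3) follows from \eqref{seg}.
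\end{proof}

\section{Contraction Lemma}\label{S6}

\begin{lem}[Contraction Lemma]\label{ctr}
For $g$ and $z$ as in Lemma~\ref{con}, there is a connected open neighborhood $D$ of $z$ with $\diam g^j(D)\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Since $A_k(1,0)$ is a multiple of $e_{k+1}$, Lemma~\ref{con}(3) gives
\[
|A_{k+1}A_k(1,0)|=O(\bar\lambda^{n_{k+1}}\bar\sigma^{n_k}),\qquad
|A_{k+1}A_ke_k|=O(\bar\sigma^{n_{k+1}}\bar\lambda^{n_k}).
\]
A unit vector has coefficients of modulus at most $2$ in the basis $(1,0),e_k$. Both $n_k$ and $n_{k+1}$ are $4k^3+O(k^2)$, and $\bar\lambda\bar\sigma<1$. So there is $\chi>0$ such that, for large $k$ and $T_k=N_{k+2}-N_k$,
\[
\|Dg^{T_k}(z_k)\|=\|A_{k+1}A_k\|\le e^{-\chi k^3}.
\]

Let $L\ge2$ bound the first and second derivatives of $g$ on the $1$-neighborhood of $Q$, and put $\varepsilon_k=L^{-3T_k}$. Suppose that $|\zeta-z_k|<\varepsilon_k$. The forward orbit of $z_k$ lies in $Q$, so induction on $j\le T_k$ with Taylor's formula gives
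\begin{gather}
|g^j(\zeta)-g^j(z_k)|\le L^j\varepsilon_k\le L^{-2T_k},\label{small}\\
|g^j(\zeta)-g^j(z_k)-Dg^j(z_k)(\zeta-z_k)|\le L^{2j}\varepsilon_k^2.\notag
\end{gather}
Taking $j=T_k$, we obtain
\[
|g^{T_k}(\zeta)-z_{k+2}|\le\bigl(e^{-\chi k^3}+L^{-T_k}\bigr)\varepsilon_k .
\]
Since $T_k=8k^3+O(k^2)$, the ratio $\varepsilon_k/\varepsilon_{k+2}$ is only $e^{O(k^2)}$. Hence the right-hand side is less than $\varepsilon_{k+2}$ for all $k$ from some $k_0$ on. That is, $g^{T_k}$ maps the open $\varepsilon_k$-ball about $z_k$ into the open $\varepsilon_{k+2}$-ball about $z_{k+2}$. Let $D$ be the preimage under $g^{N_{k_0}}$ of the open $\varepsilon_{k_0}$-ball about $z_{k_0}$. Then \eqref{small}, for $k=k_0,k_0+2,\dots$, shows that $\diam g^j(D)\to0$.
\end{proof}

\section{Proofs of main results}\label{S7}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{tan}, $\Lambda_f$ is wild for every $f\in\U$, and in particular for $F_0$. Let $f\in\U$ and $p\in\Lambda_f$. Apply Lemma~\ref{tan} to $f$, then Lemma~\ref{con} to $\tilde f$, and then Lemma~\ref{ctr}. This gives $g$ arbitrarily $C^r$-close to $f$, a point $z$, and an open set $D\ni z$. Since $g=f$ near the strips, $p_g=p$ and $g^j(p)=f^j(p)$ for all $j$.

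For large $k$, consider the sum of $\dist(g^j(z),g^j(p))$ over $N_k\le j<N_{k+1}$. The times in Lemma~\ref{con}(2) contribute $O(1)$ in total, by Lemma~\ref{dist}(1). There are $O(k^2)$ other times. So, for $N_k\le n<N_{k+1}$,
\[
\frac1n\sum_{j=0}^{n-1}\dist\bigl(g^j(z),g^j(p)\bigr)=\frac{O(k^3)}{k^4}\longrightarrow0 .
\]
Together with $\diam g^j(D)\to0$, this proves \eqref{sp}. Being open and non-empty, $D$ has positive Lebesgue measure.

Finally, suppose that $g^i(D)$ meets $g^{i+m}(D)$ for some $i\ge0$ and $m\ge1$. Then $g^j(D)$ meets $g^{j+m}(D)$ for all $j\ge i$, so $\dist(g^j(z),g^{j+m}(z))\to0$. But for $j=N_k-1$ with $k$ large, the first point lies in $U$ and the second in a strip, and these sets are a positive distance apart. This contradiction shows that $D$ is wandering.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{sp}, for every $\zeta\in D$ the sequences $(\delta^n_{\zeta,g})$ and $(\delta^n_{p_g,g})$ have the same weak$^*$ accumulation points. For the first assertion, take $p$ such that the frequency of the letter $1$ in its forward itinerary does not converge. For the second, take $p$ periodic.
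\end{proof}

\begin{remark}\label{CV}
Theorem~\ref{main} does not prescribe $F_0$, and we chose ours to keep the formulas short. The Colli--Vargas map used in \cite{KLNSV25} differs from it in two respects. We list the corresponding changes for comparison only; nothing above depends on them. First, one of its branches is turned by the angle $\pi$. This introduces signs in \eqref{aff}, which do not affect the overlap of the shadows. Second, its fold is made by the second iterate, on a small rectangle. One then defines $\Phi$ with $f^2$, absorbs a constant factor into $\ell_u$, and starts from a deep balanced block in place of $\Sigma^2$. The unfolding parameter is chosen so that $0$ is interior to the shadow of that block.
\end{remark}

\end{document}
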